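\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\W}{\mathcal W}
\newcommand{\dd}{\mathsf d}

\title{Sharp Wasserstein contraction for unadjusted generalized Hamiltonian Monte Carlo in the nonconvex stochastic gradient case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study generalized Hamiltonian Monte Carlo with stochastic gradients that are $L$-Lipschitz and come from potentials that are $m$-convex outside a ball of radius $R$. At high friction, the Verlet chain contracts the Wasserstein 1-distance at the convex rate times $e^{-\Delta}$, up to a factor polynomial in $\Delta=\frac12LR^2(1+L/m)$. This holds in every dimension, and the stepsize need not depend on $R$. A double well shows that the exponent $\Delta$ is optimal up to a relative error of the order of the stepsize. At general friction and moderate integration time, contraction is equivalent to a linear stability property that does not involve $R$. For the OBABO splitting of kinetic Langevin dynamics, this gives the exact set of admissible stepsizes and frictions. Outside that set, contraction fails for a single smooth strongly convex potential in the plane.
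\end{abstract}

\section{Introduction}

This paper concerns the stochastic gradient generalized Hamiltonian Monte Carlo (SGgHMC) chain, in the setting of Chak and Monmarch\'e~\cite{CM}. The family contains unadjusted HMC and splitting schemes of kinetic Langevin dynamics. We ask how fast it contracts the Wasserstein distance when the potential is not convex, and for which parameters it does so.

Fix $\eta\in[0,1)$, $h>0$, an integer $K\ge1$ and a measurable force $b:\R^d\times\Theta\to\R^d$, and put $T=Kh$. The integrators are built from \emph{drifts} and \emph{kicks},
\[
\mathcal A_a:\ x\leftarrow x+av,\qquad\qquad \mathcal B_k:\ v\leftarrow v-k\,b(x+\xi v,\theta).
\]
A velocity Verlet step is $\mathcal B_{h/2}\mathcal A_h\mathcal B_{h/2}$ with offset $\xi=0$. A randomized midpoint step~\cite{BM} is $\mathcal A_{h/2}\mathcal B_h\mathcal A_{h/2}$ with $\xi\in[-h/2,h/2]$. Iteration $j$ of the chain has two parts.
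\begin{enumerate}
\item A \emph{refreshment} $v\leftarrow\eta v+\sqrt{1-\eta^2}\,G_j$, where the $G_j$ are independent with law $\mathcal N(0,I_d)$.
\item A \emph{leg}, made of $K$ steps of the integrator.
\end{enumerate}
Each kick has its own $\theta$ and $\xi$, which we regard as arbitrary and fixed in advance. If they are random, and independent of the $G_j$ and of the initial states, our upper bounds follow by conditioning. The Verlet chain with $K=1$ is the OBABO scheme, with adjacent refreshments merged. The quantity $\gamma=(1-\eta)/T$ plays the role of the friction.

Our main result, Theorem~\ref{main}, is a contraction rate whose exponent is the height $\Delta$ of an explicit double well. Theorem~\ref{lower} shows that this exponent is optimal. Theorems~\ref{range} and~\ref{obabo} describe the parameters for which contraction holds. These results relate to earlier work as follows.
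\begin{itemize}
\item The closest result is \cite[Theorem~2.1]{CM}, which builds on the reflection couplings of~\cite{EGZ,BEZ}. It assumes $\gamma\ge2\sqrt L$ and
\begin{equation}\label{old}
\frac{L(T+h)^2(1+\eta)}{1-\eta}\le\frac1{256}\min\Big(\frac1{L\hat R^2},1\Big),\qquad\text{where }\hat R\ge6R(1+L/m).
\end{equation}
Its rate \cite[Theorem~5.1]{CM} contains the factor $\exp(-\frac{32}5L\hat R^2)$, which is at most $\exp(-460(1+L/m)\Delta)$. For $\eta\neq0$ it also contains a factor of order $L^2/\gamma^4$. We remove condition~\eqref{old} and the factor $L^2/\gamma^4$, and we reduce the exponent to $\Delta$.

\item Schuh~\cite{S} treats the kinetic Langevin diffusion, and Schuh and Whalley~\cite{SW} its Euler, BU and UBU schemes. Their convexity assumption is somewhat weaker than ours. They require a large friction, and the stepsize in \cite[Theorem~1]{SW} again shrinks with the radius. For the overdamped diffusion, the exponent $\Delta$ can be read from Eberle's bounds~\cite{E}. We know of no earlier contraction result attaining it for a kinetic process.

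\item For convex potentials, Monmarch\'e \cite[Proposition~4]{M1} showed that $\gamma>\sqrt L-\sqrt m$ is the sharp condition for the diffusion to contract a Euclidean norm under synchronous coupling. We show that the same threshold governs nonconvex potentials and arbitrary couplings, and we find its exact form for OBABO. Bou-Rabee~\cite{BR} used the heavy-ball form of OBABO, with the cycles of~\cite{GTD}, to rule out acceleration. We use the same form together with the circle criterion, which is applied to heavy ball in~\cite{UPS}.
\end{itemize}

Our proof does not use reflection. We steer one chain towards the other by shifting its noise, and then convert the shift into a coupling. This is the idea of generalized couplings~\cite{HMS,BKS}. Minimum-energy shifts are used in~\cite{BCS} to bound the total variation distance for OBABO. Comparison with a one-dimensional model is classical for elliptic diffusions~\cite{CW}, and so is the optimality of time-reversed paths~\cite{FW}. Our coordinates, and their linear variation along a leg, are adapted from~\cite{DRD} and \cite[Section~4]{CM}.

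Section~\ref{results} states the results. Section~\ref{comp} contains the deterministic estimates, and Section~\ref{glob} turns them into Theorem~\ref{main}. Section~\ref{low} treats low friction. The two negative results are proved in the appendices.

\paragraph*{Notation.} We write $|\cdot|$ for the Euclidean norm, including for finite sequences of vectors, and for the operator norm. The closed ball of radius $R$ is $B_R$, and $\Phi$ is the standard normal distribution function. Unless stated otherwise, $C$ is a universal constant and $C_p$ depends only on $p$. Their values may change from line to line.

\section{Main results}\label{results}

\paragraph*{Main assumption and twisted metric.} Let $0<m\le L$ and $R\ge0$. We work under the assumption of~\cite{CM}.

\begin{assumption}\label{A1}
For each $\theta$, the map $b(\cdot,\theta)$ is $C^1$ with symmetric Jacobian. It satisfies $|\nabla b(x,\theta)|\le L$ for all $x$, and $\nabla b(x,\theta)\succeq mI$ for $x\notin B_R$.
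\end{assumption}

Set
\[
\Delta=\frac{LR^2}2\Big(1+\frac Lm\Big),\qquad \sigma=\frac{T^2(1+\eta)}{2(1-\eta)},\qquad \tau_0=\frac{2T}{1-\eta},\qquad \varepsilon=\frac{LhT}{1-\eta}.
\]
Thus $\Delta$ is the barrier height of the even potential on $\R$ with $U''=-L$ on $[-R,R]$ and $U''=m$ elsewhere. Wasserstein distances are taken with respect to
\[
\|(z,w)\|=\max\big(|z|,\,|z+\eta\tau_0w|\big).
\]
When $\eta=0$, the velocity is forgotten at each iteration and this is a norm on positions. We write $\pi_n(\nu)$ for the law after $n$ iterations from $\nu$. The property of interest is
\begin{equation}\label{W1}
\W_1(\pi_n(\nu_1),\pi_n(\nu_2))\le Me^{-cn}\,\W_1(\nu_1,\nu_2)\qquad\text{for all }n,\nu_1,\nu_2.
\end{equation}

\paragraph*{Wasserstein convergence.} Let $\Delta_*=\Delta$ for the Verlet integrator, and $\Delta_*=(1+8\varepsilon)\Delta$ for the midpoint integrator.

\begin{theorem}[High friction]\label{main}
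Let Assumption~\ref{A1} hold and let $4LT^2\le(1-\eta)^2$. Then \eqref{W1} holds with
\[
c=\frac{m\sigma\,e^{-\Delta_*}}{C\sqrt{1+\Delta}\,\log(2+\Delta)},\qquad M=C\sqrt{(1+\Delta)L/m}.
\]
Moreover, for every $p\ge1$ and with the same $c$,
\[
\W_p^p(\pi_n(\nu_1),\pi_n(\nu_2))\le C_pe^{-cn}\inf\E\Big[\|Z_1-Z_2\|^p+\sqrt L\Big(\frac{1+\Delta}m\Big)^{p/2}\|Z_1-Z_2\|\Big],
\]
where the infimum runs over the couplings $(Z_1,Z_2)$ of $\nu_1$ and $\nu_2$.
\end{theorem}

The proof has three steps.
\begin{itemize}
\item At high friction, the difference of two chains is dominated by a scalar chain in a double well of height $4\Delta$ (Lemma~\ref{dom}).
\item The scalar chain can be pushed from the bottom of the well to the top along its time-reversed free descent. For Verlet, this takes a shift of squared norm at most $8\Delta+8$ (Proposition~\ref{steer}).
\item A shift of squared norm $S$ is realized by a coupling with probability at least $\Phi(-\sqrt S/2)$, which is about $e^{-S/8}$. When the coupling fails, the two noises still differ by a dimension-free amount (Lemma~\ref{shift}).
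\end{itemize}

Some remarks on Theorem~\ref{main} follow.
\begin{itemize}
\item Its friction condition is that of~\cite{CM}, and it gives $\varepsilon\le\sqrt Lh/2\le1/4$. The factor $m\sigma$ is the order of the rate for the potential $m|x|^2/2$.
\item The metric of~\cite{CM} is $\hat d=\hat\alpha|z|+|z+\eta\tau_0w/2|$, with $\hat\alpha=1.09L/\gamma^2$. Since $\hat\alpha\|\cdot\|\le\hat d\le2\|\cdot\|$, inequality~\eqref{W1} holds for $\hat d$ with the same $c$ and with $2M/\hat\alpha$ in place of $M$.
\item For $p>1$ the bound is not a contraction of $\W_p$. We refer to~\cite{M2} for that question.
\end{itemize}

\paragraph*{Optimality of the exponent.} The next result applies to both integrators, and to all parameters satisfying~\eqref{old}.

\begin{theorem}\label{lower}
Fix $m,L,K,h,\eta$ with $4LT^2\le1$ and $\varepsilon\le1/64$. For every large enough $R$, there is a potential $U$ on $\R$ such that $b=U'$ satisfies Assumption~\ref{A1} and any constants in~\eqref{W1} satisfy
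\[
c\le\log(2M)\,e^{-(1-45\varepsilon)\Delta}.
\]
\end{theorem}

\paragraph*{The range of frictions.} Call the parameters \emph{stable} if there are $A_0,\lambda_0>0$ with the following property. In any dimension, run the chain without noise, using at each kick an arbitrary admissible offset and a force $x\mapsto Hx$, where $H$ is an arbitrary symmetric matrix with $mI\preceq H\preceq LI$. Then
\begin{equation}\label{stab}
\|(x_n,v_n)\|\le A_0e^{-\lambda_0Tn}\|(x_0,v_0)\|\qquad\text{for all }n.
\end{equation}

\begin{theorem}\label{range}
Assume either that $16LT^2\le1$, or that $K=1$ and the integrator is Verlet. Fix $R\ge0$. The following are equivalent.
\begin{enumerate}
\item[(i)] There are $M,c>0$ such that \eqref{W1} holds in every dimension, for every $b$ satisfying Assumption~\ref{A1} and every choice of the $\theta$'s and $\xi$'s.
\item[(ii)] The parameters are stable.
\end{enumerate}
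In that case one can take $c=c_0Te^{-C_0R^2}$ and $M=C_0(1+R)$. The constants $c_0,C_0>0$ depend only on $m,L,\gamma,A_0,\lambda_0$, and also on $h$ if $16LT^2>1$.
\end{theorem}

\begin{corollary}\label{thr}
Let $\gamma>\sqrt L-\sqrt m$. There are $T_0,c_0,C_0>0$, depending only on $m,L,\gamma$, such that the following holds for both integrators and all $K$. Under Assumption~\ref{A1}, if $T\le T_0$ and $\eta=1-\gamma T$, then \eqref{W1} holds with $c=c_0Te^{-C_0R^2}$ and $M=C_0(1+R)$.
\end{corollary}

For OBABO the answer is explicit at every stepsize. Letting $h\to0$ in it shows that the threshold in Corollary~\ref{thr} cannot be lowered.

\begin{theorem}\label{obabo}
Consider the Verlet chain with $K=1$. If
\begin{equation}\label{crit}
Lh^2<4\quad\text{and}\quad\frac{2(1-\eta)}{h(1+\eta)}>\sqrt{L(1-mh^2/4)}-\sqrt{m(1-Lh^2/4)},
\end{equation}
then statement (i) of Theorem~\ref{range} holds for every $R$. Otherwise, there is $U\in C^\infty(\R^2)$ with $mI\preceq\nabla^2U\preceq LI$ everywhere such that, for $b=\nabla U$, inequality~\eqref{W1} fails for all $M,c>0$.
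\end{theorem}

The counterexample concerns uniform contraction. It does not rule out ergodicity, or weighted bounds such as \cite[Theorem~5.2]{CM}. We leave three points open: the optimal polynomial factor in Theorem~\ref{main}, the optimal exponent when $\gamma<2\sqrt L$, and the characterization when $16LT^2>1$ for schemes other than OBABO.

\section{Comparison with a scalar chain}\label{comp}

Replacing $(x,h,b,m,R)$ by $(\sqrt Lx,\sqrt Lh,b/\sqrt L,m/L,\sqrt LR)$, we assume from now on that $L=1$. In this section the hypotheses of Theorem~\ref{main} hold, so that
\[
\tau_0\le1,\qquad\sigma\le1/8,\qquad(1-\eta^2)\tau_0^2=8\sigma.
\]
Two chains use the same $\theta$'s and $\xi$'s and are driven by sequences $G$ and $G'$. We write $(z,w)$ for the first state minus the second, and $\dd_n=\|(z_n,w_n)\|$. All estimates in this section hold for every value of the noise.

\subsection{Domination}

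Define
\[
R_0=2R(1+1/m),\qquad F(r)=\max\big(-r,\;m(r-R_0)\big),
\]
and note that $R_0^2=8\Delta(1+1/m)$.

We attach a clock $\tau$ to the chain. A refreshment sets it to $\tau_0$, a drift $\mathcal A_a$ decreases it by $a$, and a kick $\mathcal B_k$ decreases it by $k$. Between iterations it therefore equals $\tau_0-2T=\eta\tau_0$. At a given stage, we say that $(r,s)\in\R^2$ \emph{dominates} $(z,w)$ if
\[
|z|\le r\qquad\text{and}\qquad|z+\tau w|\le r+\tau s.
\]
A noise-free refreshment multiplies $w$ and $s$ by $\eta$. It leaves $z+\tau w$ and $r+\tau s$ unchanged, so it preserves domination. At a kick, write $z^\xi=z+\xi w$ and $r^\xi=r+\xi s$.

\begin{lemma}\label{dom}
Let $(z,w)$ and $(r,s)$ go through the drifts of a leg. Let the kicks act as $w\leftarrow w-kg$ and $s\leftarrow s-kf$, where $g\in\R^d$ and $f\in\R$ may vary from kick to kick. Suppose that at each kick
\begin{equation}\label{kick}
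|z^\xi|\le r^\xi\quad\Longrightarrow\quad|z^\xi-g|\le r^\xi-f.
\end{equation}
If $(r,s)$ dominates $(z,w)$ at the start of the leg, then it does so throughout, and $|z^\xi|\le r^\xi$ at each kick.

When $(z,w)$ is the difference of two chains, \eqref{kick} holds whenever $f\le F(r^\xi)$.
\end{lemma}

\begin{proof}
For $0\le a\le\tau$, the vector $z+aw$ is a convex combination of $z$ and $z+\tau w$. Hence domination gives $|z+aw|\le r+as$. A drift leaves $z+\tau w$ and $r+\tau s$ unchanged, so drifts preserve domination.

The same observation gives $|z^\xi|\le r^\xi$. This is immediate for Verlet. For a midpoint step, apply it at the start of the step with $a=h/2+\xi$.

Consider a kick, and put $\tau'=\tau-k$. The clock lies in $[2h,1]$ at the start of each step. So for both integrators $0<\tau-\xi\le1$ and $\max(\xi,0)\le\tau'\le1$. All three coefficients in the identity
\[
z+\tau'(w-kg)=\frac{\tau'-\xi}{\tau-\xi}\,(z+\tau w)+k\Big(\frac1{\tau-\xi}-\tau'\Big)z^\xi+k\tau'\,(z^\xi-g)
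\]
are therefore nonnegative. The same identity holds for $(r,s,f)$. By~\eqref{kick}, domination is preserved.

For two chains, $g=Hy$, where $y=z^\xi$ and $H$ is the average of $\nabla b$ over a segment of length $|y|$. The part of this segment inside $B_R$ has length at most $\min(|y|,2R)$. Thus, for $y\ne0$,
\[
I\succeq H\succeq\Big(m-(1+m)\frac{\min(|y|,2R)}{|y|}\Big)I=\frac{F(|y|)}{|y|}\,I.
\]
As $H$ is symmetric, $|y-g|\le|y|-F(|y|)$, and this also holds for $y=0$. Since $r\mapsto r-F(r)$ is nondecreasing, \eqref{kick} follows.
\end{proof}

We also need a linear functional of a scalar path. If $t$ is the drift time elapsed in the current leg, then $r+(\tau_0/2-t)s$ is unchanged by drifts and by noise-free refreshments. After $j$ iterations it equals $\ell_j=r_j+\eta\tau_0s_j/2$. A kick changes it by $-k(\tau_0/2-t)f$. The weights $k(\tau_0/2-t)$ are nonnegative. By the symmetry of the leg they sum to $T(\tau_0-T)/2=\sigma$. Hence
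\begin{equation}\label{ell}
\ell_j-\ell_{j-1}=-\sigma\times\big(\text{a weighted average of the values of $f$ in leg $j$}\big).
\end{equation}

\subsection{Large distances}

\begin{prop}\label{iss}
For all sequences $G,G'$ of length $n$,
\[
\dd_n\le R_0+2(1+m\sigma)^{-n}\dd_0+4m^{-1/2}|G-G'|.
\]
\end{prop}

\begin{proof}
First consider the noise-free scalar path with $f=mr^\xi$, started from $(1,0)$. Lemma~\ref{dom} with $(z,w)=0$ and $g=0$ shows that $r$, $r+\tau s$ and $r^\xi$ stay nonnegative. So kicks decrease $s$, we have $s\le0$, and $r$ is nonincreasing. It follows that $r_j/2\le\ell_j\le r_j$.

Each $r^\xi$ in leg $j$ is at least $r_j$. This is clear for Verlet. For a midpoint step starting from $(r,s)$, both inequalities $r^\xi\ge r+hs\ge r_j$ follow from $s\le0$ and the fact that the kick decreases $s$. By~\eqref{ell}, $\ell_j\le\ell_{j-1}-m\sigma\ell_j$. Therefore
\begin{equation}\label{hom}
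s_j\le0,\qquad0\le r_j\le2(1+m\sigma)^{-j}.
\end{equation}

Now take $f=m(r^\xi-R_0)\le F(r^\xi)$ and start from $(R_0+\dd_0,0)$. At refreshment $j$, multiply $s$ by $\eta$ and add $\sqrt{8\sigma}\,|G_j-G_j'|$ to $r$. This preserves domination, because the refreshment changes $z+\tau w$ by $\sqrt{8\sigma}(G_j-G_j')$. By Lemma~\ref{dom}, the path dominates $(z,w)$ at all times. By linearity and~\eqref{hom},
\[
\dd_n\le R_0+2(1+m\sigma)^{-n}\dd_0+2\sqrt{8\sigma}\sum_{j=1}^n(1+m\sigma)^{-(n-j+1)}|G_j-G_j'|.
\]
Conclude by the Cauchy--Schwarz inequality and $\sum_{i\ge1}(1+m\sigma)^{-2i}\le1/(2m\sigma)$.
\end{proof}

\subsection{Steering along a reversed path}

A \emph{shift} of length $n$ is a sequence $u=(u_1,\dots,u_n)$ in which $u_j$ is a measurable function of the initial states and of $G_1,\dots,G_{j-1}$. To use a shift means to take $G'=G+u$.

Let $\varepsilon_*=0$ for Verlet, and $\varepsilon_*=\varepsilon/2=h\tau_0/4$ for the midpoint integrator. Then $\varepsilon_*\le1/8$, so $\Lambda:=1/(1-\varepsilon_*)\le8/7$. For positive $\bar R\in[\Lambda R_0,\infty]$, put
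\[
\bar F(r)=\max\big(-\Lambda r,\;m(r-\bar R)\big),\qquad f_*=\sup_{0\le r<\bar R}|\bar F(r)|=\frac{\Lambda m\bar R}{\Lambda+m}\le\bar R.
\]
The \emph{descent} from $r_0\in(0,\bar R)$ is the noise-free scalar path with zero offsets and $f=\bar F(r)$, started from $(r_0,0)$. Write $(r_j,s_j)$ for its state after $j$ iterations.

\begin{lemma}\label{desc}
At every stage of the descent, $r$ is nondecreasing and
\begin{equation}\label{speed}
0\le s\le\frac{\tau_0}2\min(\Lambda r,f_*),\qquad r+\tau s\le\bar R.
\end{equation}
Moreover $\frac79\ell_j\le r_j\le\ell_j\le\bar R$, and
\begin{equation}\label{growth}
\ell_j-\ell_{j-1}\ge\sigma\min\big(\tfrac34\ell_{j-1},\;m(\bar R-\ell_j)\big).
\end{equation}
If $\bar R<\infty$, then $(1-\eta^2)\sum_{j\ge1}s_j^2\le(1+8\varepsilon_*)f_*\bar R$.
\end{lemma}

\begin{proof}
If $\bar R<\infty$, apply Lemma~\ref{dom} to $(\bar R-r,-s)$ and $(z,w)=0$. Condition~\eqref{kick} holds because $-\bar F(r)\le m(\bar R-r)$. Hence $r\le\bar R$ and $r+\tau s\le\bar R$.

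By induction, every kick increases $s$, so $s\ge0$ and $r$ is nondecreasing. The velocity is a discounted sum of past kicks, of total weight at most $T(1+\eta+\cdots)=\tau_0/2$. This proves~\eqref{speed}. In particular
\begin{equation}\label{47}
\tau_0s_j\le\tfrac47r_j,
\end{equation}
which gives the bounds on $\ell_j$. Positions in leg $j$ lie between $\frac34\ell_{j-1}$ and $\ell_j$, so \eqref{growth} follows from~\eqref{ell}.

Let $\bar R<\infty$. By~\eqref{growth}, $\ell_j\to\bar R$. By~\eqref{speed},
\begin{equation}\label{near}
\eta\tau_0s_j/2\le\bar R-\ell_j,
\end{equation}
so $r_j\to\bar R$ as well. The increments of $s^2$ over all integrator steps in the first $n$ legs sum to
\[
\sum_{j=1}^n(s_j^2-\eta^2s_{j-1}^2)\ge(1-\eta^2)\sum_{j=1}^ns_j^2.
\]
We bound these increments, using $2\int_0^{\bar R}|\bar F|=f_*\bar R$.

For a Verlet step from $(r,s)$ to $(r',s')$,
\[
s'^2-s^2=-(r'-r)\big(\bar F(r)+\bar F(r')\big)+\frac{h^2}4\big(\bar F(r')^2-\bar F(r)^2\big).
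\]
Since $\bar F$ is convex and $r'\ge r$, the first term is at most $2\int_r^{r'}|\bar F|$. The second term telescopes, and $\bar F(r_n)\to0$. This proves the claim for Verlet.

For a midpoint step, $s'^2-s^2=2|\bar F(r'')|(r'-r)$, where $r''\in[r,r']$ is the position at the kick. The total is thus a Riemann sum for $2|\bar F|$, a function of total variation $4f_*$. By~\eqref{speed}, the mesh is at most $h\tau_0f_*/2=2\varepsilon_*f_*$. So the total is at most $f_*\bar R+8\varepsilon_*f_*^2\le(1+8\varepsilon_*)f_*\bar R$.
\end{proof}

\begin{lemma}\label{rev}
Let $\alpha_j=r_j-\eta^2\tau_0s_j$. If $\dd_0\le\alpha_J$, there is a shift of length $J$ such that
\[
|u|^2\le(1-\eta^2)\sum_{j=1}^Js_j^2,\qquad\dd_n\le r_{J-n}\quad(0\le n\le J).
\]
Each term of the shift is a function of the current difference $(z,w)$.
\end{lemma}

\begin{proof}
We show by induction on $n$ that $(r_j,-\eta s_j)$ dominates $(z_n,w_n)$, where $j=J-n$. For $n=0$ this follows from $\dd_0\le\alpha_J$.

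Suppose it holds for some $n<J$. Then $q=z_n+\eta\tau_0w_n$ satisfies $|q|\le\alpha_j$. Put $\alpha_j'=r_j-\tau_0s_j$, which is positive by~\eqref{47}, and take
\[
u_{n+1}=\sqrt{1-\eta^2}\,s_j\,q/\alpha_j.
\]
Then $|u_{n+1}|^2\le(1-\eta^2)s_j^2$. The refreshment changes $z+\tau w$ from $q$ to $q\alpha_j'/\alpha_j$. After it, $(r_j,-s_j)$ dominates $(z,w)$.

A leg is a palindrome, and reversing the velocity inverts each drift and each zero-offset kick. So the leg with $f=\bar F(r)$ takes $(r_j,-s_j)$ to $(r_{j-1},-\eta s_{j-1})$, retracing leg $j$ of the descent. It remains to check that $\bar F(r)\le F(r^\xi)$ at each kick, for the true offset $\xi$. By~\eqref{speed}, $|r^\xi-r|\le\varepsilon_*\min(\Lambda r,f_*)$. Since $1+\varepsilon_*\Lambda=\Lambda$ and $R_0+\varepsilon_*f_*\le\bar R$,
\[
F(r^\xi)\ge\max\big(-(1+\varepsilon_*\Lambda)r,\;m(r-\varepsilon_*f_*-R_0)\big)\ge\bar F(r).
\]
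If $\bar R=\infty$, only the first term in each maximum is used. Lemma~\ref{dom} completes the induction.
\end{proof}

\begin{prop}\label{steer}
\leavevmode
\begin{enumerate}
\item[(a)] For any initial states and any $n$, there is a shift of length $n$ with $|u|\le5\dd_0$ and $\dd_j\le3e^{-\sigma j/2}\dd_0$ for all $j\le n$.
\item[(b)] There are $\rho\ge(m(1+\Delta))^{-1/2}/2$ and $J\le C(m\sigma)^{-1}\log(2+\Delta)$ with the following property. If $\dd_0\le R_0+\rho$, there is a shift of length $J$ with
\[
|u|^2\le8(1+16\varepsilon_*)(1+\Delta),\qquad\dd_J\le1/320.
\]
\end{enumerate}
\end{prop}

\begin{proof}
(a) If $\dd_0=0$, take $u=0$. Otherwise take $\bar R=\infty$. The descent is then linear in $r_0$, and we choose $r_0$ so that $r_n=\frac73\dd_0$. By~\eqref{47}, $\alpha_n\ge\dd_0$ and $\ell_n\le3\dd_0$. By~\eqref{growth},
\[
r_{n-j}\le3\dd_0(1+\tfrac34\sigma)^{-j}\le3\dd_0e^{-\sigma j/2}.
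\]
By~\eqref{speed},
\[
(1-\eta^2)\sum_{j=1}^ns_j^2\le2\sigma\Lambda^2\sum_{j=1}^nr_j^2\le18\sigma\Lambda^2\Big(1+\frac2{3\sigma}\Big)\dd_0^2\le25\dd_0^2.
\]
Lemma~\ref{rev} gives the claim.

(b) Take
\[
\bar R=\Lambda\sqrt{8(1+\Delta)(1+1/m)},\qquad\rho=\frac{\bar R}{4(1+\Delta)},\qquad r_0=\frac1{320}.
\]
Then $\bar R\ge\Lambda R_0$, and $\rho$ satisfies the stated lower bound. Also $R_0/\bar R\le\sqrt{\Delta/(1+\Delta)}\le1-\frac1{2(1+\Delta)}$, so $\bar R\ge R_0+2\rho$.

By~\eqref{growth}, each iteration either multiplies $\ell$ by at least $1+\frac34\sigma$, or divides $\bar R-\ell$ by at least $1+m\sigma$. The sequence $\ell_j$ is nondecreasing and stays in $[r_0,\bar R]$. Hence $\bar R-\ell_J\le\rho/4$ for some
\[
J\le\frac C\sigma\log(320\bar R)+\frac C{m\sigma}\log\big(16(1+\Delta)\big)\le\frac C{m\sigma}\log(2+\Delta),
\]
where we used $\log(1/m)\le1/m$. By~\eqref{near},
\[
\alpha_J\ge\ell_J-\tfrac32\eta\tau_0s_J\ge\bar R-4(\bar R-\ell_J)\ge R_0+\rho.
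\]
So Lemma~\ref{rev} applies. By Lemma~\ref{desc},
\[
|u|^2\le(1+8\varepsilon_*)f_*\bar R\le8(1+8\varepsilon_*)\Lambda^3(1+\Delta).
\]
Finally, $\Lambda^3\le1+4\varepsilon_*$ and $(1+8\varepsilon_*)(1+4\varepsilon_*)\le1+16\varepsilon_*$, because $\varepsilon_*\le1/8$.
\end{proof}

\section{Global contraction}\label{glob}

\subsection{Coupling}

A maximal coupling would realize a shift with the best probability, but it gives no control of the noises when it fails. The next lemma trades a fraction of that probability for such a control.

\begin{lemma}\label{shift}
Let $u$ be a shift of length $n$ with $|u|^2\le S$ everywhere, where $S>0$. Put $\vartheta=\min(\sqrt S,1/2)$. There are standard Gaussian vectors $G,G'$ in $\R^{nd}$ and an event $\mathcal S$ such that $G'=G+u(G)$ on $\mathcal S$, and
\[
\Pb(\mathcal S)\ge2(1-\vartheta)\Phi(-\sqrt S/2),\qquad\E\big[|G-G'|^p\,\big|\,\mathcal S^c\big]\le C_p\max(1,2\sqrt S)^p
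\]
for all $p\ge1$, with $C_1=1$.
\end{lemma}

\begin{proof}
The map $\Psi(G)=G+u(G)$ is triangular. It is therefore a bijection that preserves Lebesgue measure. Let $\varphi$ be the standard Gaussian density, and let $\tilde\varphi=\varphi\circ\Psi^{-1}$ be the density of $\Psi(G)$. Then
\[
\int\min(\varphi,\tilde\varphi)=\E\min\big(1,e^{-u\cdot G-|u|^2/2}\big).
\]
Let $\zeta\sim\mathcal N(0,1)$ be independent of $G$, and set $Q=u\cdot G+\sqrt{S-|u|^2}\,\zeta$. Conditioning successively gives $\E e^{itQ+t^2S/2}=1$ for all real $t$. Hence $Q\sim\mathcal N(0,S)$. Jensen's inequality in $\zeta$ yields
\begin{equation}\label{overlap}
\int\min(\varphi,\tilde\varphi)\ge\E\min\big(1,e^{-Q-S/2}\big)=2\Phi(-\sqrt S/2).
\end{equation}

Put $\kappa=(1-\vartheta)\min(\varphi,\tilde\varphi)$. Draw $G'\sim\varphi$, and set $\mathsf N=0$ with probability $(\kappa/\varphi)(G')$. Otherwise, for $k=1,2,\dots$ in turn, continue with probability $(\kappa/\tilde\varphi)(\Psi^kG')\le1-\vartheta$, and let $\mathsf N$ be the first $k$ at which we stop.

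Let $\mu_k$ be the law of $\Psi^kG'$ restricted to $\{\mathsf N>k\}$. The finite measure $\mu=\sum_{k\ge0}\mu_k$ solves
\[
\mu=\varphi-\kappa+(\kappa/\tilde\varphi)\,\Psi_\#\mu.
\]
The right-hand side is a strict contraction in total variation, and $\varphi$ is a solution. So $\mu=\varphi$. It follows that $\Psi^{\mathsf N}G'$ has law $\kappa+(1-\kappa/\tilde\varphi)\Psi_\#\varphi=\tilde\varphi$. Therefore $G:=\Psi^{\mathsf N-1}G'$ has law $\varphi$.

Take $\mathcal S=\{\mathsf N=0\}$. On this event $G'=\Psi(G)$, and its probability $\int\kappa$ is bounded below by means of~\eqref{overlap}. On $\mathcal S^c$,
\[
|G-G'|\le\sqrt S\,\mathsf N=\max(1,2\sqrt S)\,\vartheta\mathsf N.
\]
Given $\mathcal S^c$, the variable $\mathsf N$ is stochastically dominated by a geometric variable of mean $1/\vartheta$. The moment bounds follow.
\end{proof}

\subsection{Semimetric contraction}

The next proposition is a weak Harris argument in the manner of~\cite{HMS}. It makes no assumption on the friction.

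\begin{prop}\label{harris}
Let $A,S\ge1$, $B,R_0\ge0$, $\lambda,\rho>0$ and $J\in\mathbb N$. Assume the following, whichever iteration is taken as the initial time.
\begin{enumerate}
\item[(H1)] $\dd_n\le R_0+Ae^{-\lambda n}\dd_0+B|G-G'|$ for all $n$, $G$ and $G'$.
\item[(H2)] For each $n$, there is a shift with $|u|\le A\dd_0$ and $\dd_n\le Ae^{-\lambda n}\dd_0$.
\item[(H3)] If $\dd_0\le R_0+\rho$, there is a shift with $|u|^2\le S$ and $\dd_J\le1/(64A)$.
\end{enumerate}
Put
\begin{gather*}
\beta=2\Phi(-\sqrt S/2),\qquad D=16(1+R_0+2B\sqrt S),\\
N=J+\big\lceil\lambda^{-1}\log\big(A\max(8,D/\rho)\big)\big\rceil.
\end{gather*}
Then, for any initial states and any $n$, there is a coupling such that for all $p\ge1$,
\[
\E\,\dd_n^p\le C_pA^{p+1}e^{-\beta n/(4N)}\big(\dd_0^p+D^p\dd_0\big).
\]
\end{prop}

\begin{proof}
Let $\delta=1/(16A)$, $\phi(r)=\min(r/\delta,1)$ and $V(r)=\phi(r)+\beta r/D$. We couple the chains over a block of $N$ iterations, according to their initial distance $r$. Let $r'$ be their final distance. Note that $Ae^{-\lambda N}\le1/8$. In each of the three cases below we obtain
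\begin{equation}\label{Y}
r'\le r/4+Y,\qquad\E Y\le D\phi(r)/16,\qquad\E Y^p\le C_pD^p\phi(r),
\end{equation}
for some $Y\ge0$. When Lemma~\ref{shift} is used, $Y=(R_0+B|G-G'|)\mathbf 1_{\mathcal S^c}$, and (H1) gives the first inequality on $\mathcal S^c$.

\emph{Case $r\le\delta$.} If $r=0$, take $G'=G$; then $r'=0$ by (H2). Otherwise, apply Lemma~\ref{shift} to the shift in (H2), with $A^2r^2$ in place of $S$. Then $\Pb(\mathcal S^c)\le2Ar=\phi(r)/8$, and $r'\le r/8$ on $\mathcal S$. So \eqref{Y} holds and $\E\phi(r')\le\phi(r)/4$. Hence $\E V(r')\le V(r)/2$.

\emph{Case $\delta<r\le D$.} Use the zero shift for $N-J$ iterations. By (H1), the distance is then at most $R_0+\rho$. Continue with the shift in (H3), and apply Lemma~\ref{shift} to the whole shift. Then $\Pb(\mathcal S)\ge\beta/2$, and $r'\le\delta/4$ on $\mathcal S$. So \eqref{Y} holds, and
\[
\E V(r')\le1-\frac{3\beta}8+\frac\beta{16}+\frac{\beta r}{4D}\le\Big(1-\frac\beta4\Big)V(r).
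\]

\emph{Case $r>D$.} Take $G'=G$ and $Y=R_0$. Then \eqref{Y} holds. Since $r/D>1$ and $\beta\le1$,
\[
V(r')\le1+\frac\beta{16}+\frac{\beta r}{4D}\le\Big(1-\frac\beta4\Big)V(r).
\]

These constructions are measurable in the initial states. Repeat them on successive blocks with fresh randomness. Given the past, each chain receives standard Gaussian noise, so this is a coupling. As $V(r)\le17Ar$,
\[
\E\phi(\dd_{kN})\le17A(1-\beta/4)^k\dd_0.
\]
By convexity, $(r/4+Y)^p\le r^p/4+2^{p-1}Y^p$. Hence \eqref{Y} gives
\[
\E\,\dd_{(k+1)N}^p\le\tfrac14\E\,\dd_{kN}^p+C_pD^p\,\E\phi(\dd_{kN}).
\]
Since $1-\beta/4\ge3/4$, it follows that $\E\,\dd_{kN}^p\le C_p(1-\beta/4)^k(\dd_0^p+AD^p\dd_0)$.

On a last, incomplete block, use the construction of the first case if $r\le\delta$, and take $G'=G$ otherwise. This gives \eqref{Y} with $Ar$ in place of $r/4$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
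By Propositions~\ref{iss} and~\ref{steer}, hypotheses (H1)--(H3) hold with
\[
A=5,\qquad\lambda=m\sigma/2,\qquad B=4m^{-1/2},\qquad S=8(1+16\varepsilon_*)(1+\Delta).
\]
Since $S\le8\Delta_*+24$, the Gaussian tail bound gives $\beta\ge e^{-\Delta_*}/(C\sqrt{1+\Delta})$. Moreover $D\le C\sqrt{(1+\Delta)/m}$ and $D/\rho\le C(1+\Delta)$, so $N\le C(m\sigma)^{-1}\log(2+\Delta)$. Integrate the bound of Proposition~\ref{harris} over a coupling of $\nu_1$ and $\nu_2$, and undo the rescaling.
\end{proof}

\section{Low friction}\label{low}

\subsection{Stability and contraction}

\begin{proof}[Proof of Theorem~\ref{range}]
Assume (i). Take $b(x,H)=Hx$, with $\Theta$ the set of matrices allowed in~\eqref{stab}. The difference between the means of two chains follows the noise-free linear chain. Its norm is at most the $\W_1$ distance between the two laws. So (ii) holds.

Assume (ii). If $\gamma\ge2$, the conclusion follows from Theorem~\ref{main}, because $\Delta_*\le3\Delta$ and $\sigma\ge T/(2\gamma)$. Let $\gamma<2$. We check the hypotheses of Proposition~\ref{harris} with $\lambda=T\min(\lambda_0,1/8)$. In this proof, $C$ may depend on the same quantities as $C_0$.

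\emph{(H1).} Average $\nabla b$ over a segment, replacing it by $mI$ inside $B_R$. This gives
\[
b(x,\theta)-b(x',\theta)=H(x-x')+e,\qquad mI\preceq H\preceq I,\quad|e|\le4R,
\]
with $H$ symmetric. The linear maps associated with parts of a leg have norm at most $C$. So iteration $j$ acts on $(z,w)$ as an iteration of the linear chain, plus a remainder of norm at most $CTR+C\sqrt T|G_j-G_j'|$. Sum these remainders using~\eqref{stab} and the Cauchy--Schwarz inequality. We obtain (H1) with $R_0=CR$ and $A,B\le C$.

\emph{(H2) when $T\le1/4$.} Put $\eta_*=1-2T\in[1/2,\eta)$. The parameters $(K,h,\eta_*)$ satisfy the hypothesis of Theorem~\ref{main}, with $\sigma_*\ge T/4$ in place of $\sigma$. Their norm and ours are both equivalent to $|z|+|w|$, with constants depending only on $\gamma$.

Let $u^*$ be the shift of Proposition~\ref{steer}(a) for $\eta_*$. It is a function of the current difference, and its bounds hold whatever the noise. Define
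\[
u_j=\frac{(\eta-\eta_*)w_{j-1}+\sqrt{1-\eta_*^2}\,u_j^*}{\sqrt{1-\eta^2}}.
\]
With this shift, our two chains coincide with two $\eta_*$-chains, driven by a suitable sequence and by its shift by $u^*$. Therefore $|z_j|+|w_j|\le Ce^{-Tj/8}\dd_0$. Also
\[
|u|^2\le\frac8\gamma\sum_j\big(T|w_{j-1}|^2+|u_j^*|^2\big)\le C\dd_0^2.
\]

\emph{(H2) for Verlet with $K=1$ and $T>1/4$.} Here
\[
z_1=z_0+h\big(\eta w_0-\sqrt{1-\eta^2}\,u_1\big)-\tfrac{h^2}2\big(b(x_0,\theta)-b(x_0',\theta)\big).
\]
Choose $u_1$ so that $z_1=0$. Then choose $u_2$ to cancel the velocity difference at the next refreshment, and take $u_j=0$ afterwards. We get $|u|+\dd_1\le C\dd_0$, and $\dd_n=0$ for $n\ge2$.

\emph{(H3).} This follows from (H2), with $\rho=1$, $S=A^2(R_0+1)^2$ and $J=\lceil\lambda^{-1}\log(64A^2(R_0+1))\rceil$.

Thus $D\le C(1+R)$, $N\le CT^{-1}\log(2+R)$ and $\beta\ge e^{-C(1+R^2)}$. Proposition~\ref{harris} gives (i) with the stated constants.
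\end{proof}

\begin{proof}[Proof of Corollary~\ref{thr}]
One iteration of the linear chain is $I+T\mathsf J+O(T^2)$, uniformly in $K$ and $d$. Here $\mathsf J(x,v)=(v,-Hx-\gamma v)$, and $H$ is the weighted average of the matrices used in the leg. The quadratic form
\[
Q(x,v)=|v|^2+\gamma\,x\cdot v+(\gamma^2/2+\sqrt m)|x|^2
\]
is positive definite. Its derivative along $\mathsf J$ is
\[
-\gamma|v|^2-\gamma\,x\cdot Hx+2v\cdot(\sqrt mI-H)x\le-(\gamma-1+\sqrt m)\big(|v|^2+x\cdot Hx\big),
\]
because $|(\sqrt mI-H)x|\le(1-\sqrt m)|H^{1/2}x|$. So \eqref{stab} holds for $T\le T_0$, with $T_0,A_0,\lambda_0$ depending only on $m$ and $\gamma$. Apply Theorem~\ref{range}.
\end{proof}

\subsection{The exact region for OBABO}\label{circle}

Consider the noise-free linear Verlet chain with $K=1$, and denote its positions by $z_n$. Let $H_n'$ and $H_n$ be the matrices used at $z_n$ just before and just after the refreshment. Eliminating the velocity gives, for $n\ge1$,
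\begin{equation}\label{hb}
\frac{z_{n+1}+\eta z_{n-1}}{1+\eta}=P_nz_n,\qquad P_n=I-\frac{h^2}2\,\frac{H_n+\eta H_n'}{1+\eta}.
\end{equation}
The spectrum of $P_n$ lies in $[c_L,c_m]$, where $c_L=1-h^2/2$ and $c_m=1-mh^2/2$. Let $\bar c$ and $\bar r$ be the centre and the radius of this interval.

Assume $h<2$. Write $c_m=\cos(\alpha-\psi)$ and $c_L=\cos(\alpha+\psi)$, with $0<\alpha-\psi\le\alpha+\psi<\pi$. Then $|\cos\alpha|<\cos\psi$, and
\[
\sin\psi=\tfrac h2\Big(\sqrt{1-mh^2/4}-\sqrt{m(1-h^2/4)}\Big).
\]
With $\kappa=(1-\eta)/(1+\eta)$, the second condition in~\eqref{crit} therefore reads $\kappa>\sin\psi$.

The symbol of the left-hand side of~\eqref{hb} is $\zeta(\omega)=\cos\omega+i\kappa\sin\omega$. Using $\bar c=\cos\alpha\cos\psi$ and $\bar r=\sin\alpha\sin\psi$, one finds
\begin{equation}\label{symbol}
|\zeta(\omega)-\bar c|^2-\bar r^2=(\cos\psi\cos\omega-\cos\alpha)^2+(\kappa^2-\sin^2\psi)\sin^2\omega.
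\end{equation}
This is positive for all $\omega$ if and only if $\kappa>\sin\psi$.

\begin{proof}[Proof of the first part of Theorem~\ref{obabo}]
Here $C$ may depend on $m,h,\eta$. Write $P_nz_n=\bar cz_n+e_n$, so that $|e_n|\le\bar r|z_n|$. Since $|\bar c|<1$, both roots of $X^2-(1+\eta)\bar cX+\eta$ lie in the open unit disc. Thus $z$ is the sum of an exponentially decaying free solution and a causal convolution of $e$.

By Parseval's identity, this convolution has $\ell^2$ norm $1/\min_\omega|\zeta(\omega)-\bar c|$. By~\eqref{symbol}, the product of this norm with $\bar r$ is less than $1$. Applying this to truncated sequences gives $\sum_n|z_n|^2\le C\dd_0^2$, where $\dd_n$ now denotes the norm of the linear chain. Since $\dd_n\le C(|z_n|+|z_{n-1}|)$, we get $\sum_n\dd_n^2\le C\dd_0^2$.

The same bound holds from any starting time, so $\dd_n^2\le C\dd_j^2$ for $j\le n$. Summing over $j$ gives $n\dd_n^2\le C\dd_0^2$. Hence the norm is halved in a bounded number of iterations, and \eqref{stab} holds. Apply Theorem~\ref{range}.
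\end{proof}

The second part is proved in Appendix~\ref{counter}.

\appendix

\section{Proof of the lower bound}

We prove Theorem~\ref{lower}, again with $L=1$. Let $U$ be an even $C^2$ function such that $U''$ is nondecreasing on $[0,\infty)$, equals $-1$ on $[0,1-\iota]$, and equals $m$ on $[1,\infty)$. Normalize it by $\min U=0$. Its critical points are $0$ and two minima $\pm x_*$. As $\iota\to0$, the barrier $U(0)$ tends to $\frac12(1+1/m)=\Delta/R^2$.

We use the potential $R^2U(x/R)$, which satisfies Assumption~\ref{A1}. Dividing the state by $R$ gives the chain with potential $U$ and noise $g_j=G_j/R$. Let $E=U(x)+v^2/2$. Leg $j$ starts from $(x_{j-1},v_j')$ with energy $E_j'$, and ends at $(x_j,v_j)$ with energy $E_j$. Let $\bar v_j$ be the largest speed during this leg.

\emph{Speeds.} All forces in leg $j$ are evaluated within $T\bar v_j$ of $x_{j-1}$. After kicks of total length $t$, the velocity thus differs from $v_j'-tU'(x_{j-1})$ by at most $T^2\bar v_j\le\bar v_j/4$. Comparing with the linear interpolation between $v_j'$ and $v_j$, we get
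\begin{equation}\label{sp}
\bar v_j\le2\max(|v_j'|,|v_j|),\qquad T|U'(x_{j-1})|\le3\max(|v_j'|,|v_j|).
\end{equation}
We also get $\frac34\bar v_j\le|v_j'|+T|U'(x_{j-1})|$. Since $U\ge0$ and $U''\le1$, we have $U'^2\le2U$, and so $\bar v_j^2\le5E_j'$.

\emph{Energy along a leg.} A Verlet step from $x$ to $x'$ changes $E$ by
\[
U(x')-U(x)-\tfrac12(x'-x)\big(U'(x)+U'(x')\big)+\tfrac{h^2}8\big(U'(x')^2-U'(x)^2\big).
\]
Here $|x'-x|\le h\bar v_j$ and $\frac h2|U'(x)+U'(x')|\le2\bar v_j$. A midpoint step changes $E$ by $U(x')-U(x)-U'(y)(x'-x)$, where $|y-x|\le h\bar v_j$. In both cases the change is at most $2h^2\bar v_j^2$ in absolute value. Over any number of steps of the leg, it is at most $2hT\bar v_j^2$.

If a step goes from $x>0$ to $x'\le0$, then $x\le h\bar v_j$. Since $h^2\le hT\le\varepsilon$, this forces
\begin{equation}\label{cross}
U(0)\le U(x)+x^2/2\le E_j'+\tfrac52hT\bar v_j^2\le(1+13\varepsilon)E_j'.
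\end{equation}

\emph{Energy across refreshments.} Put $\bar g_j=\sqrt{1-\eta^2}\,v_{j-1}-\eta g_j$ and $e_j=g_j^2+\bar g_j^2$. Then
\begin{gather*}
v_j'^2-v_{j-1}^2=g_j^2-\bar g_j^2,\\
\sqrt{1-\eta^2}\,v_j'=g_j+\eta\bar g_j,\qquad\sqrt{1-\eta^2}\,v_{j-1}=\bar g_j+\eta g_j.
\end{gather*}
So $\max(v_j'^2,v_{j-1}^2)\le e_j/(1-\eta)$. By~\eqref{sp}, leg $j$ changes $E$ by at most $8\varepsilon(e_j+e_{j+1})$. As $\varepsilon\le1/64$, for $i<j$ we obtain
\begin{equation}\label{energy}
E_j'\le E_i+\big(\tfrac12+16\varepsilon\big)\sum_{l=i+1}^jg_l^2-\frac14\sum_{l=i+1}^j\bar g_l^2.
\end{equation}

\emph{Confinement.} Fix $0<\iota'<\beta<U(0)/(1+13\varepsilon)$ and an integer $N$, none depending on $R$. Let $\mathcal G$ be the event that
\[
\big(\tfrac12+16\varepsilon\big)\sum_{l=i+1}^{i+N}g_l^2\le\beta-\iota'\qquad\text{for all }0\le i\le n.
\]
On $\mathcal G$, suppose that $x_i>0$ and $E_i\le\iota'$ for some $i\le n$. By~\eqref{energy}, $E_j'\le\beta$ for $i<j\le i+N$. By~\eqref{cross}, the position stays positive during these legs.

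Inequality~\eqref{energy} also gives $\sum_{l=i+1}^{i+N}e_l\le6\beta$. So some $j\in(i,i+N)$ has $e_j+e_{j+1}\le12\beta/(N-1)$. By~\eqref{sp}, both $\bar v_j$ and $|U'(x_{j-1})|$ are then $O(N^{-1/2})$. The only critical point in $\{x>0,\ U(x)\le\beta\}$ is $x_*$, and this set is compact. Hence $E_j\le\iota'$, provided $N$ is large enough.

By induction, on $\mathcal G$ the chain started from $(x_*,0)$ satisfies $x_n>0$ and $U(x_n)\le\beta$. In particular $x_n\ge x_\beta$, for some $x_\beta>0$ independent of $R$ and $n$.

\emph{Conclusion.} By the tail bound for a chi-square variable with $N$ degrees of freedom,
\[
\Pb(\mathcal G^c)\le(n+1)\exp\Big(-(1-o(1))\frac{R^2(\beta-\iota')}{1+32\varepsilon}\Big)\qquad\text{as }R\to\infty.
\]
We have $(1+13\varepsilon)^{-1}(1+32\varepsilon)^{-1}>1-45\varepsilon$. So we can choose $\iota,\iota',\beta$ and some $a>1-45\varepsilon$ such that $\Pb(\mathcal G^c)\le1/4$ for $n=\lceil e^{a\Delta}\rceil$ and all large $R$.

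The symmetric statement holds for the chain started from $(-x_*,0)$. Testing against $x\mapsto\max(-x_\beta,\min(x,x_\beta))$ shows that the two laws at time $n$ are at $\W_1$ distance at least $x_\beta$. Their initial distance is $2x_*$. Therefore $Me^{-cn}\ge x_\beta/(2x_*)$. Since $M\ge1$ and $a>1-45\varepsilon$, the theorem follows. \qed

\section{Proof of the counterexample}\label{counter}

We prove the second part of Theorem~\ref{obabo}, with $L=1$ and the notation of Section~\ref{circle}. Identify $\R^2$ with $\mathbb C$.

If $h\ge2$, take $U=|x|^2/2$. Then $P_n=c_LI$ with $c_L\le-1$, and the characteristic polynomial of~\eqref{hb} has a real root of modulus at least $1$. The difference between the means of two chains need not decay, so \eqref{W1} fails.

Assume now that $h<2$ and $\kappa\le\sin\psi$. Then $\eta>0$ and $m<1$.

\emph{A rotating solution.} Choose $\omega$ with $\cos\omega=\cos\alpha/\cos\psi$. By~\eqref{symbol}, $|\zeta(\omega)-\bar c|\le\bar r$. Put $z_j=e^{i\omega j}$. There is an orthogonal reflection $\mathsf S_j$ such that the symmetric matrix $P_j=\bar cI+|\zeta(\omega)-\bar c|\,\mathsf S_j$ maps $z_j$ to $\zeta(\omega)z_j$. The spectrum of $P_j$ lies in $[c_L,c_m]$, and $(z_j)$ solves~\eqref{hb}.

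Thus the linear chain with $H_j=H_j'=2(I-P_j)/h^2$ has $|z_n|=1$ for all $n$. As $\eta>0$, a suitable initial velocity $w_0$ produces the required $z_1$. For each $n$, continuity gives symmetric matrices $H_0^{(n)},\dots,H_n^{(n)}$, with spectra in the open interval $(m,1)$, for which the linear chain from $(z_0,w_0)$ has $|z_n|\ge1/2$.

\emph{Prescribing Hessians along a trajectory.} Fix $\mu\in(m,1)$ and let $U_0=\mu|x|^2/2$. The characteristic polynomial of~\eqref{hb} for $U_0$ has a root $X$ with $0<|X|<1$. So the noise-free chain for $U_0$ has a trajectory $x_j=X^j$ of distinct nonzero points, with some initial velocity $v_0$.

Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. For symmetric $H$ with spectrum in $(m,1)$, consider the bump
\[
y\mapsto\tfrac12\chi(\iota\log|y|)\;y\cdot(H-\mu I)y.
\]
It is smooth, supported in $B_1$ and quadratic near $0$. Its Hessian is $\chi(\iota\log|y|)(H-\mu I)+O(\iota)$, uniformly in $y$. For small $\iota$, adding it to $U_0$ keeps the Hessian between $mI$ and $I$. This remains true after translating the bump and rescaling it by $f\mapsto a^2f(\cdot/a)$.

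Place such bumps, for $H_0^{(n)},\dots,H_n^{(n)}$, on small disjoint balls centred at $x_0,\dots,x_n$ and avoiding the origin. Let $f_n$ be their sum. Since $\nabla f_n(x_j)=0$, the points $x_0,\dots,x_n$ still form a trajectory for $U_0+f_n$. Near $x_j$, this potential is quadratic with Hessian $H_j^{(n)}$. For small $\delta_n>0$, the noise-free chains from $(x_0,v_0)$ and $(x_0,v_0)+\delta_n(z_0,w_0)$ therefore have positions at least $\delta_n/2$ apart at time $n$.

\emph{Gluing the scales.} Put
\[
U=U_0+\sum_{n\ge1}a_n^2f_n(\cdot/a_n),
\]
where $a_n$ grows so fast that the supports lie in disjoint annuli tending to infinity. Then $U$ is smooth and $mI\preceq\nabla^2U\preceq I$.

Because $\nabla U$ is $1$-Lipschitz, the position of the noisy chain at time $n$ differs in mean from the noise-free position by at most some $b_n$. This bound depends neither on the starting point nor on the scales. So we may also require $a_n\delta_n\ge8b_n$.

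Start two chains from $a_n(x_0,v_0)$ and $a_n(x_0,v_0)+a_n\delta_n(z_0,w_0)$. Their initial distance is $a_n\delta_n\|(z_0,w_0)\|$. At time $n$, their laws are at $\W_1$ distance at least $a_n\delta_n/2-2b_n\ge a_n\delta_n/4$. Inequality~\eqref{W1} would give $4Me^{-cn}\|(z_0,w_0)\|\ge1$ for every $n$, which is impossible. \qed

\end{document}
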